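\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sixj}[6]{\left\{\begin{matrix}#1&#2&#3\\#4&#5&#6\end{matrix}\right\}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Low-lying excitations of a trapped Bose-Einstein condensate\\
at all angular momenta of an oscillator shell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low-lying states of $N$ weakly interacting bosons in an
isotropic three-dimensional harmonic trap, for every angular momentum $J$ in
the shell with $K\ll N$ oscillator quanta. The known excitation energy
$27N_3(N_3-1)v_0/68$, with $N_3$ the number of octupole quanta and $v_0$ the
interaction energy of a condensed pair, covers only $J=K$. We prove that the
whole low-lying band is described by quadrupole and octupole bosons with a
two-body interaction fixed by twelve rational numbers, and we bound the error
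uniformly for $K\le N$. Closed formulas follow for $J=K-1$ and for all purely
quadrupole states. For $1\ll K\ll N$ and $J/K$ fixed between zero and one, the
lowest state lies $[K(K+1)-J(J+1)]v_0/54$ above the yrast state of the shell,
to leading order.
\end{abstract}

\maketitle

A rotating Bose gas in a harmonic trap is one of the few many-body systems
whose lowest states can be found analytically, provided that the interaction is
weak \cite{WGS,Mot,BP,JK,SW,PB,HV,NU,KMR,UN,BJM}. The lowest state of angular
momentum $L$, called the yrast state, has $L$ oscillator quanta, all aligned.
In an isotropic trap the same quanta may also couple to any smaller angular
momentum at no cost in oscillator energy. Many of the resulting states are as
close to the yrast state as its aligned excitations are. They are therefore
needed in any account of the low-lying spectrum.

We take $N$ spinless atoms of mass $M$ with the hamiltonian $H=H_0+V$, where
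\begin{align}
H_0&=\sum_i\left(\frac{{\bf p}_i^2}{2M}+\frac12M\omega^2r_i^2\right),
\nonumber\\
V&=U_0\sum_{i<j}\delta({\bf r}_i-{\bf r}_j),\qquad U_0>0 .
\label{ham}
\end{align}
A single-particle state $\alpha=(n,l,m)$ has $Q_\alpha=2n+l$ quanta. The
lowest one, $\Phi_0$, is denoted by $\alpha=0$. The eigenspace of $H_0$ with $K$
quanta in all is the shell $K$, and it contains angular momenta $J\le K$. As in
Refs.~\cite{Mot,NU,KMR,UN}, we work to first order in $U_0$, so that $V$ is to
be diagonalized within a shell. From now on $V$ denotes this restriction,
measured in units of $v_0=U_0\int|\Phi_0|^4d{\bf r}$.

Mottelson \cite{Mot} showed that for $J=K\ll N$ the angular momentum is
carried by quadrupole and octupole quanta, which gain the same interaction
energy per quantum. For $J=K$ and $2\le K\le N$ the yrast energy is exactly
\begin{equation}
{\cal E}_0=\frac12N(N-1)-\frac14NK
\label{yrast}
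\end{equation}
\cite{BP,JK,SW,PB,HV}. Nakajima and Ueda \cite{NU} found numerically that the
remaining degeneracy is lifted by a repulsion between the octupole quanta.
Kavoulakis, Mottelson and Reimann \cite{KMR} obtained the excitation energy
\begin{equation}
\frac{27}{68}N_3(N_3-1)
\label{kmr}
\end{equation}
for $N\to\infty$ from diagrammatic perturbation theory. Other derivations were
given by Ueda and Nakajima \cite{UN} and by Bardek, Jonke and Meljanac
\cite{BJM}.

These results all concern $J=K$, where only the orbitals with $n=0$ and $m=l$
are needed. Craps {\it et al.} \cite{CDEK} examined the symmetries and level
statistics of complete shells in two dimensions. General expansions in $1/N$
are available for a fixed level of a trapped mean-field gas \cite{GS,BPS}. We
know of no earlier determination of the low-lying band for $J<K$ in three
dimensions. This band is much larger than its aligned part: it has of order
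$K^{11}$ states, whereas Eq.~(\ref{kmr}) describes about $K/6$ multiplets.

In this paper we remove the restriction $J=K$. We first derive an effective
hamiltonian for the whole shell, Eq.~(\ref{beff}), and prove the error bound
(\ref{main}) for all its levels. We then obtain the closed formulas
(\ref{quad}) and (\ref{km1}), and the lowest energy at given $K$ and $J$,
Eq.~(\ref{lowest}). Two ingredients are borrowed from the aligned problem.
One is the separation of a positive part from the interaction \cite{PB,HV}.
The other is the completion of squares used by Ueda and Nakajima \cite{UN},
which we carry out here for all orbitals.

Let ${\bf c}_i$ be the vector of oscillator lowering operators of atom $i$,
and let ${\bf D}=\sum_i{\bf c}_i$. The number of quanta in the relative motion
of a pair is
$q_{ij}=({\bf c}_i-{\bf c}_j)^\dagger\cdot({\bf c}_i-{\bf c}_j)/2$, which is
even for bosons. Within a shell the pair interaction $V_{ij}$ is diagonal in
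the relative quantum numbers. It equals $(3/2)_k/k!$ in the relative $s$ state
with $q_{ij}=2k$, and vanishes in the other partial waves. Here
$(x)_k=x(x+1)\cdots(x+k-1)$. Since $(3/2)_k/k!\le k+1$, the operator
\begin{equation}
b_{ij}=V_{ij}-1+\frac12q_{ij}
\end{equation}
satisfies $0\le b_{ij}\le q_{ij}\le Q_i+Q_j$ on symmetric pair states. We set
it equal to zero on antisymmetric ones. The identity
$2\sum_{i<j}q_{ij}=NK-{\bf D}^\dagger\cdot{\bf D}$ gives
\begin{equation}
V={\cal E}_0+B,\qquad
B=\sum_{i<j}b_{ij}+\frac14{\bf D}^\dagger\cdot{\bf D}\ge0 .
\label{B}
\end{equation}
The eigenvalues of $B$ are thus the energies measured from ${\cal E}_0$. For
given $K$ and $J$ we call them $E_1\le E_2\le\dots$, with one entry for each
multiplet.

For $\alpha\ne0$ let
$|\chi_\alpha\rangle=(|0\alpha\rangle+|\alpha0\rangle)/\sqrt2$, and define
\begin{align}
h_\alpha&=\langle\chi_\alpha|V_{12}|\chi_\alpha\rangle-1+\frac{Q_\alpha}4
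\nonumber\\
&=\frac{2^{1-Q_\alpha}(3/2)_{Q_\alpha}}{n!\,(3/2)_{n+l}}-1+\frac{Q_\alpha}4 .
\label{h}
\end{align}
We may write $q_{12}=(Q_1+Q_2-X)/2$, where
$X={\bf c}_1^\dagger\cdot{\bf c}_2+{\bf c}_2^\dagger\cdot{\bf c}_1$ transfers
one quantum between the atoms. It follows that
$h_\alpha=\langle\chi_\alpha|b|\chi_\alpha\rangle$ for $Q_\alpha\ge2$. For the
dipole modes, $Q_\alpha=1$, one has $b|\chi_\alpha\rangle=0$ and
$h_\alpha=1/4$.

Equation (\ref{h}) vanishes for the five quadrupole modes $(n,l)=(0,2)$ and
the seven octupole modes $(0,3)$. We call these soft, and denote them by $d$
and $f$, with total occupancies $N_2$ and $N_3$. All other modes $\alpha\ne0$
are called hard. For $(n,l)=(1,0)$ and $(1,1)$ one finds $h_\alpha=3/4$ and
$5/8$. For $Q_\alpha=4$ one finds $1/8$, $9/16$ and $63/64$, and for higher
modes $h_\alpha\ge Q_\alpha/4-1$. Every hard mode therefore obeys
\begin{equation}
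h_\alpha\ge1/8,\qquad Q_\alpha/32\le h_\alpha\le Q_\alpha .
\label{hbound}
\end{equation}

We assume from now on that $1\le K\le N$. A state is specified by the
occupancies of the modes $\alpha\ne0$, whose sum $\cN$ cannot exceed $K$. The
shell may thus be identified with the $K$-quantum subspace of the Fock space
of these modes \cite{LNSS}, and this subspace does not depend on $N$. In second
quantization $\sum b_{ij}=A^\dagger A$, where
\begin{equation}
A=\frac1{\sqrt2}\sum_{\mu,\nu}b^{1/2}|\mu\nu\rangle\otimes a_\mu a_\nu
\end{equation}
maps into the product of the pair space and the Fock space. Since
$b|00\rangle=0$, the terms of $A$ which involve the condensate are
$\sum_\alpha b^{1/2}|\chi_\alpha\rangle\otimes a_\alpha\sqrt{N-\cN}$.

The vectors $b^{1/2}|\chi_\alpha\rangle$ vanish for the soft and the dipole
modes. The others have squared norms $h_\alpha$, and they are mutually
orthogonal because they differ in $Q$, $l$ or $m$. Let $\Pi$ project on their
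orthogonal complement. Resolving $A$ along these directions, and including the
three components of ${\bf D}/2$, we obtain the exact representation
\begin{align}
B&=\sum_{\alpha\ {\rm hard}}A_\alpha^\dagger A_\alpha+A_\perp^\dagger A_\perp,
\label{squares}\\
A_\alpha&=\sqrt{h_\alpha}\left(a_\alpha\sqrt{N-\cN+\delta_{Q_\alpha,1}}
+T_\alpha\right),\\
A_\perp&=\frac1{\sqrt2}\sum_{\mu,\nu\ne0}\Pi\,b^{1/2}|\mu\nu\rangle
\otimes a_\mu a_\nu .
\end{align}
For $Q_\alpha\ge2$, and for the dipole modes $p=x,y,z$, respectively,
\begin{align}
T_\alpha&=\frac1{\sqrt2\,h_\alpha}\sum_{\mu,\nu\ne0}
\langle\chi_\alpha|b|\mu\nu\rangle\,a_\mu a_\nu,\nonumber\\
T_p&=\sum_{\mu,\nu\ne0}\langle\mu|c_p|\nu\rangle\,a_\mu^\dagger a_\nu .
\end{align}

Let $A_\perp^s$ be the part of $A_\perp$ in which both $\mu$ and $\nu$ are
soft. The effective hamiltonian is
\begin{equation}
B_{\rm eff}=N\sum_{\alpha\ {\rm hard}}h_\alpha a_\alpha^\dagger a_\alpha
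+H_{df},\qquad H_{df}=A_\perp^{s\dagger}A_\perp^s .
\label{beff}
\end{equation}
Here $H_{df}$ is a two-body interaction among the soft bosons, independent of
$N$. Its matrix is that of
\[
b^{1/2}\Pi b^{1/2}=b-\sum_{\alpha\ {\rm hard}}
b|\chi_\alpha\rangle\langle\chi_\alpha|b/h_\alpha .
\]
The pairs $dd$, $df$ and $ff$ have $Q=4$, 5 and 6 quanta, and each pair
angular momentum $j$ occurs at most once for each of them. Hence $H_{df}$
conserves $N_2$ and $N_3$, and it assigns to a pair the energy
\begin{equation}
g_j=b_j-{\cal M}_j^2/h_\alpha .
\label{g}
\end{equation}
In this formula $b_j$ is the expectation value of $b$ in the pair state,
$\alpha$ is the mode with $l=j$ and $n=(Q-j)/2$, and ${\cal M}_j$ is the matrix
element of $b$ between the pair state and $\chi_\alpha$. If $Q-j$ is odd there
is no such mode, and $g_j=b_j$.

Only $V_{12}$ contributes to ${\cal M}_j$, since $X$ moves a single quantum.
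For soft bosons with angular momenta $l_1$ and $l_2$, the angular integrals
are contained in
\begin{equation}
\gamma_j=\frac{(2-\delta_{l_1l_2})(2l_1+1)(2l_2+1)}{(3/2)_{l_1}(3/2)_{l_2}}
\begin{pmatrix}l_1&l_2&j\\0&0&0\end{pmatrix}^2 .
\end{equation}
The radial integrals are Gaussian moments, with one Laguerre polynomial in the
case of ${\cal M}_j$. They give
\begin{align}
b_j&=2^{-Q}(3/2)_Q\,\gamma_j-1+(Q-X_j)/4,\label{bj}\\
{\cal M}_j^2&=2\gamma_j\,n!\,(3/2)_{n+j}
\left[2^{-n-j}P_n^{(j+1/2,0)}(0)\right]^2,\label{Mj}
\end{align}
where $P_n^{(\beta,0)}$ is a Jacobi polynomial. The expectation value $X_j$ of
$X$ is zero for $dd$ and $ff$. For $df$ it is an exchange term. By the formula
for the scalar product of two vector operators \cite{Edm}, it is proportional to
\[
\sixj{j}{2}{3}{1}{2}{3}=(-1)^{j+1}\frac{j(j+1)}{210}.
\]
The aligned state has $X_5=3$, and so $X_j=(-1)^{j+1}j(j+1)/10$. The twelve
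constants $g_j$ that result are listed in Table~\ref{t1}.

We now prove that the levels of $B$ are close to those of $B_{\rm eff}$. Below,
$C$ stands for numerical constants that do not depend on $N$, $K$, $J$ or the
state. Collect $A_\alpha$ and $A_\perp$ in a column $\cA$, so that
$\langle\Psi|B|\Psi\rangle=\|\cA\Psi\|^2$. Let $T_\alpha^s$ be the part of
$T_\alpha$ that contains no annihilation operator of a hard mode, and form the
columns
\begin{align}
\cA_1&=\left(\sqrt{h_\alpha}\,(\sqrt N a_\alpha+T_\alpha^s),\ A_\perp^s\right),
\nonumber\\
\cA_0&=\left(\sqrt{Nh_\alpha}\,a_\alpha,\ A_\perp^s\right).
\end{align}
Then $B_{\rm eff}=\cA_0^\dagger\cA_0$. We write
$K_h=\sum_{\alpha\ {\rm hard}}Q_\alpha a_\alpha^\dagger a_\alpha$ for the number
of quanta in hard modes.

The difference $(\cA-\cA_1)\Psi$ has three parts. The first comes from the
terms of $A$ in which two excited atoms are removed, at least one of them
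hard. Because $b_{ij}\le Q_i+Q_j$, its squared norm is at most the expectation
value of the sum of $Q_i+Q_j$ over such pairs. This sum is at most $2KK_h$. The
second comes from $T_p-T_p^s$, which is a sum over the $\cN\le K$ excited atoms
of $c_p$ restricted to hard initial states. By the Cauchy-Schwarz inequality its
squared norm, summed over $p$, is at most $K\langle K_h\rangle$. The third comes
from the square root in $A_\alpha$, which differs from $\sqrt N$ by at most
$K/\sqrt N\le\sqrt K$. By Eq.~(\ref{hbound}) its squared norm is also at most
$K\langle K_h\rangle$. Therefore
\begin{equation}
\|(\cA-\cA_1)\Psi\|\le C\sqrt K\,\|K_h^{1/2}\Psi\| .
\label{est1}
\end{equation}

The terms $T_\alpha^s$ are removed by a unitary transformation of the
Schrieffer-Wolff type \cite{SWo}. They vanish unless $Q_\alpha=1$, 4, 5 or 6.
For a dipole mode $T_p^s=T_p^f+T_p^d$, where $T_p^f$ turns an $f$ boson into a
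$d$ boson, and
\[
T_p^d=\sum_{p',\,\nu\in d}\langle0|c_pc_{p'}|\nu\rangle\,a_{p'}^\dagger a_\nu
\]
has coefficients symmetric in $p$ and $p'$. The operator
\begin{equation}
S=\sum_{4\le Q_\alpha\le6}a_\alpha^\dagger T_\alpha^s
+\sum_pa_p^\dagger\left(T_p^f+\tfrac12T_p^d\right)
\end{equation}
thus satisfies $[a_\alpha,S]=T_\alpha^s$ and $[a_\alpha,S^\dagger]=0$ for every
hard mode. It conserves the number of quanta and commutes with rotations. Put
$U_t=\exp[t(S^\dagger-S)/\sqrt N]$ and $U=U_1$. For any polynomial $Y$ in the
mode operators,
\begin{equation}
\frac d{dt}U_t^\dagger YU_t=\frac1{\sqrt N}\,U_t^\dagger[Y,S^\dagger-S]U_t .
\label{flow}
\end{equation}
In particular, for a hard mode,
\begin{equation}
U^\dagger a_\alpha U=a_\alpha-\frac1{\sqrt N}\int_0^1U_t^\dagger T_\alpha^sU_t\,dt .
\label{shift}
\end{equation}

Now let $Y$ be one of the finitely many nonzero $T_\alpha^s$ or components of
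$A_\perp^s$. The commutator in Eq.~(\ref{flow}) is then a fixed polynomial of
degree at most three in finitely many modes. Its norm on the shell is at most
$CK^{3/2}$, so $U_t^\dagger YU_t-Y$ has norm at most $CK^{3/2}/\sqrt N$ for
$0\le t\le1$. Together with Eq.~(\ref{shift}), this shows that $T_\alpha^s$
cancels in $U^\dagger(\sqrt Na_\alpha+T_\alpha^s)U$ up to an error of that size.
For a normalized state $\Phi$ of the shell we obtain
\begin{equation}
\|(U^\dagger\cA_1U-\cA_0)\Phi\|\le CK^{3/2}/\sqrt N .
\label{est2}
\end{equation}
Since $T_\alpha^s$ has norm at most $CK$, Eqs.~(\ref{shift}) and (\ref{hbound})
also give
\begin{align}
\|K_h^{1/2}U\Phi\|&\le\|K_h^{1/2}\Phi\|+CK/\sqrt N\nonumber\\
&\le C\left(\|\cA_0\Phi\|+K\right)/\sqrt N .
\label{est3}
\end{align}
Combining Eqs.~(\ref{est1}), (\ref{est2}) and (\ref{est3}), with $\Psi=U\Phi$,
we find
\begin{equation}
\Bigl|\,\|\cA U\Phi\|-\|\cA_0\Phi\|\,\Bigr|
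\le\eta\left(\|\cA_0\Phi\|+K\right),
\end{equation}
where $\eta=C\sqrt{K/N}$.

Let $\varepsilon_1\le\varepsilon_2\le\dots$ be the levels of $B_{\rm eff}$ with
given $K$ and $J$. The transformation $U$ preserves the space of states with
these quantum numbers and $J_z=J$. The min-max principle in that space yields
$\sqrt{E_k}\le(1+\eta)\sqrt{\varepsilon_k}+\eta K$ and
$\sqrt{E_k}\ge(1-\eta)\sqrt{\varepsilon_k}-\eta K$, the latter being trivial
if $\eta\ge1$. Hence
\begin{equation}
\left|\sqrt{E_k}-\sqrt{\varepsilon_k}\right|
\le C\sqrt{\frac KN}\left(\sqrt{\varepsilon_k}+K\right)
\label{main}
\end{equation}
for all $K\le N$, all $J$ and all $k$.

At fixed $K$ and $N\to\infty$, Eq.~(\ref{main}) shows that the levels which
stay finite converge to those of $H_{df}$ with $2N_2+3N_3=K$, multiplicities
included. All other levels lie at $[1/8-o(1)]N$ or higher. More generally,
for $K\ll N$ a level is given with small relative error by $\varepsilon_k$
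whenever $\varepsilon_k\gg K^3/N$. For $J=K$ every pair is aligned, and the
only nonzero constant that enters is $g_6=27/34$. This reproduces
Eq.~(\ref{kmr}), now with an error bound.

To find the levels with $J<K$, we compare $H_{df}$ with
\begin{equation}
R(K,J)=\frac{K(K+1)-J(J+1)}{54}.
\end{equation}
Every soft boson has $l=Q$. On states of soft bosons, $54R$ is therefore the
two-body operator $2\sum_{i<i'}(Q_iQ_{i'}-{\bf l}_i\cdot{\bf l}_{i'})$, whose
value for a pair is $Q(Q+1)-j(j+1)$. Thus
\begin{equation}
H_{df}=R+G,\qquad G=G_{dd}+G_{df}+G_{ff},
\end{equation}
where $G$ has the pair energies $w_j=g_j-R(Q,j)$ shown in Table~\ref{t1}.

For two $d$ bosons only $w_0$ is nonzero, so that
$G_{dd}=(160/189)\sum P_0$, with $P_0$ the projector on $j=0$ for a pair. This
is the pairing interaction familiar from the vibrational limit of the
interacting boson model \cite{AI}. Its eigenstates have seniority
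$\tau=N_2,N_2-2,\dots$, and $\sum P_0=(N_2-\tau)(N_2+\tau+3)/10$. The angular
momenta that occur for a given $\tau$ are \cite{AI}
\begin{equation}
\lambda\le J\le2\lambda,\quad J\ne2\lambda-1,\quad
\lambda=\tau,\tau-3,\dots\ge0 .
\label{rule}
\end{equation}
All the levels with $N_3=0$ and $K=2N_2$ are consequently given by
\begin{equation}
\varepsilon=R(K,J)+\frac{16}{189}(N_2-\tau)(N_2+\tau+3).
\label{quad}
\end{equation}

The case $J=K-1$ can also be solved completely. In a state with $J_z=K-1$
every pair has $j\ge Q-1$. Each pair is then aligned, or else is a $df$ pair
with $j=4$. Such a pair contributes $10/54$ to $R=2K/54$, so the sum of the
projectors on this channel equals $K/5$. With $g_4=3/4$ for $df$ we find
\begin{equation}
\varepsilon=\frac{27}{68}N_3(N_3-1)+\frac3{20}K\qquad(J=K-1).
\label{km1}
\end{equation}
There is one such multiplet for each solution of $2N_2+3N_3=K$ with
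$N_2,N_3\ge1$, since there are then two states with $J_z=K-1$ and one with
$J_z=K$.

We turn to the lowest level for general $J$. The only negative pair energy in
$G$ is $w_2=-2/45$ in the $df$ channel, and we have to show that it is
compensated. Consider two $d$ bosons, labelled 1 and 2, and one $f$ boson,
labelled 3. We claim that on states symmetric in 1 and 2,
\begin{equation}
w^{(13)}+w^{(23)}+\frac{160}{63}P_0^{(12)}\ge0 ,
\label{three}
\end{equation}
where $w^{(i3)}$ is the $df$ pair interaction of $G$.

Let such a state have total angular momentum $I$, and components $x_j$ in the
basis in which bosons 2 and 3 are coupled to $j$. The expectation value of the
left-hand side of Eq.~(\ref{three}) is twice
\begin{equation}
\sum_jw_j|x_j|^2+\frac{80}{63}|\xi|^2 .
\label{form}
\end{equation}
Here $\xi$ is the amplitude for the two $d$ bosons to couple to zero, which
can be nonzero only for $I=3$. For $I\ge5$ the channel $j=2$ does not occur,
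and for $I=0$ there is no symmetric state. It remains to treat $I=1,\dots,4$.

The state in which the $d$ bosons couple to $\Lambda$ has components
\begin{equation}
y_j^\Lambda\propto\sqrt{2j+1}\,\sixj{2}{2}{\Lambda}{3}{I}{j}.
\end{equation}
Bose symmetry makes $x$ orthogonal to $y^1$ and $y^3$. Table~\ref{t2} lists
these vectors, together with a combination $z$ for each $I$ that has no $j=5$
component. One has $\sum_jz_jx_j=0$ for $I=1,2,4$, and
$\sum_jz_jx_j=-7\sqrt{35}\,\xi$ for $I=3$. Solving for $z_2x_2$ and applying the
Cauchy-Schwarz inequality, we get
\begin{align}
z_2^2|x_2|^2&\le\Sigma\,\Bigl(\sum_{j=1,3,4}w_j|x_j|^2
+\frac{80}{63}|\xi|^2\Bigr),\nonumber\\
\Sigma&=\sum_{j=1,3,4}\frac{z_j^2}{w_j}+1715\cdot\frac{63}{80}\,\delta_{I,3}.
\end{align}
The form (\ref{form}) is therefore nonnegative if $\Sigma\le45z_2^2/2$. Using
$1/w_1<1.11$, $1/w_3<26.52$ and $1/w_4<1.78$, we find for $I=1,2,3,4$ that
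\begin{align*}
\Sigma&<82,\ \ 729,\ \ 11105,\ \ 26161,\\
45z_2^2/2&=112.5,\ \ 2700,\ \ 11250,\ \ 28800,
\end{align*}
respectively. This proves Eq.~(\ref{three}).

Summing Eq.~(\ref{three}) over all $ddf$ triples gives
$(N_2-1)G_{df}+3N_3G_{dd}\ge0$. We also have $G_{dd}\ge0$ and
$G_{df}\ge-(2/45)N_2N_3$. For $N_2,N_3\ge1$ we apply the first inequality to a
fraction $\min\{1,(N_2-1)/(3N_3)\}$ of $G_{df}$, and the last one to the rest.
The result is
\begin{align}
G_{dd}+G_{df}&\ge-\frac2{135}N_2\max\{0,3N_3+1-N_2\}\nonumber\\
&\ge-\frac{(3N_3+1)^2}{270}.
\label{comp}
\end{align}
If $N_2$ or $N_3$ is zero, the left-hand side is nonnegative. Every $ff$ pair
energy in $G$ exceeds $0.19$, so $G_{ff}\ge0.095N_3(N_3-1)$. For $N_3=2$ this is
larger than $(3N_3+1)^2/270=49/270$, and the ratio of the two expressions grows
with $N_3$. Hence $G>0$ for $N_3\ge2$. For $N_3=1$, the first line of
Eq.~(\ref{comp}) is negative only if $N_2=1$, 2 or 3. We conclude that
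\begin{equation}
H_{df}\ge R(K,J)\qquad(K\ne5,7,9),
\label{ineq}
\end{equation}
and that $H_{df}\ge R-8/135$ in all cases. Some exception is unavoidable, since
$G=-2/45$ for $K=5$ and $J=2$.

States with hard quanta do not undercut this bound when $2\le K\le N/4$. In
such a state the soft bosons have $K-K_h$ quanta and angular momentum at most
$J+K_h$. This lowers $R$ by at most $K_h(4K+2)/54$, whereas the hard modes cost
at least $NK_h/32\ge KK_h/8$. The net cost is at least $K_h(11K-8)/216$, which
exceeds $8/135$. Thus $\varepsilon_1\ge R(K,J)$ for $K\ne5,7,9$. If $K$ is even
and $J$ occurs in Eq.~(\ref{rule}) with $\tau=K/2$, then Eq.~(\ref{quad}) shows
that the bound is attained. Since $N_3$ is even for even $K$, it is attained
only by quadrupole states of maximal seniority.

For any $K\ge12$ and $1\le J\le K$ the bound is attained to within $K$. Take one
$f$ boson if $K$ is odd, and two aligned $f$ bosons if $K$ is even. Put the
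remaining quanta into $d$ bosons with $\tau=N_2$. By Eq.~(\ref{rule}) these can
have any even angular momentum from 4 to $2N_2$, and at least one such value
couples with the $f$ bosons to $J$. In this state $G_{dd}=0$, while each of the
fewer than $K$ remaining pairs contributes less than 1 to $G$. Hence
$R\le\varepsilon_1\le R+K$. Inserting these results in Eq.~(\ref{main}), we
obtain for $12\le K\le N/4$ and $1\le J\le K$
\begin{equation}
\sqrt{E_1}=\sqrt{R(K,J)+\theta K}+O\!\left(K^{3/2}/\sqrt N\right),
\label{lowest}
\end{equation}
with $0\le\theta\le1$. For even $K$, and $J$ allowed by Eq.~(\ref{rule}) with
$\tau=K/2$, the same equation holds with $\theta=0$ for all $2\le K\le N/4$.

Since $R\ge K(K-J)/54$, the ratio $E_1/R$ tends to one whenever
$K-J\gg\max\{1,K^2/N\}$. For fixed $0<J/K<1$ this covers the entire range
$1\ll K\ll N$. The lowest states of a shell then form an inverted rotational
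band, with interaction energy
\begin{equation}
{\cal E}\simeq\frac{N(N-1)}2-\frac{NK}4+\frac{K(K+1)-J(J+1)}{54}.
\label{band}
\end{equation}

We can also identify the first excitation of every even shell $K\ge4$ in the
limit $N\to\infty$. By Eqs.~(\ref{quad}) and (\ref{ineq}), the lowest level with
$J\le K-2$ lies at $R(K,K-2)=(2K-1)/27$. The levels (\ref{km1}) lie higher. The
first excited level with $J=K$, which exists for $K\ge6$, lies at $27/34$. The
gap above the yrast multiplet is therefore
\begin{equation}
\Delta=\min\left\{\frac{2K-1}{27},\ \frac{27}{34}\right\}.
\end{equation}
For $K=4$, 6, 8 and 10 the first excitation is a quadrupole state with
$J=K-2$. The octupole pair of Eq.~(\ref{kmr}) becomes the first excitation only
from $K=12$ on.

In summary, the formula $27N_3(N_3-1)v_0/68$ is the aligned part of an
interacting boson model that describes the low-lying states of a complete
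oscillator shell. We have calculated all the constants of this model and proved
an error bound that is uniform in the atom number, the shell and the angular
momentum. The model gives closed formulas for two further families of levels,
and it extends the linear yrast law (\ref{yrast}) to the two-parameter law
(\ref{band}). Like the earlier results, ours are of first order in the
interaction, and corrections from the mixing of different shells are not
included.

\begin{table*}
\caption{The interaction of two soft bosons with angular momentum $j$, in units
of $v_0$, from Eqs.~(\ref{h}), (\ref{g}), (\ref{bj}) and (\ref{Mj}). The last
column is $w_j=g_j-[Q(Q+1)-j(j+1)]/54$.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
Pair & $j$ & $b_j$ & ${\cal M}_j^2$ & $h_\alpha$ & $g_j$ & $w_j$\\
\hline
$dd$ & 4 & $3/8$ & $3/64$ & $1/8$ & $0$ & $0$\\
 & 2 & $3/8$ & $25/384$ & $9/16$ & $7/27$ & $0$\\
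 & 0 & $21/16$ & $289/3072$ & $63/64$ & $230/189$ & $160/189$\\
\hline
$df$ & 5 & $1/8$ & $5/128$ & $5/16$ & $0$ & $0$\\
 & 4 & $3/4$ & -- & -- & $3/4$ & $61/108$\\
 & 3 & $1/2$ & $49/640$ & $19/32$ & $141/380$ & $43/1140$\\
 & 2 & $2/5$ & -- & -- & $2/5$ & $-2/45$\\
 & 1 & $23/16$ & $169/10240$ & $131/128$ & $931/655$ & $15967/17685$\\
\hline
$ff$ & 6 & $13/16$ & $5/512$ & $17/32$ & $27/34$ & $27/34$\\
 & 4 & $119/160$ & $243/10240$ & $45/64$ & $71/100$ & $817/2700$\\
 & 2 & $343/400$ & $1/102400$ & $271/256$ & $11619/13550$ & $7757/40650$\\
 & 0 & $589/320$ & $529/163840$ & $685/512$ & $50367/27400$ & $261503/246600$
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{table*}
\caption{The unnormalized recoupling vectors $y^\Lambda$ and the combinations
$z$ used in the proof of Eq.~(\ref{three}). The vector $y^0$ has squared norm
35. A dash marks a channel that does not occur.}
\label{t2}
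\begin{ruledtabular}
\begin{tabular}{clccccc}
$I$ & Vector & $j=1$ & $j=2$ & $j=3$ & $j=4$ & $j=5$\\
\hline
1 & $z=y^3$ & $-\sqrt2$ & $\sqrt5$ & $\sqrt3$ & -- & --\\
\hline
2 & $y^1$ & $\sqrt7$ & $-\sqrt{30}$ & $3\sqrt7$ & $-5\sqrt3$ & --\\
 & $y^3$ & $6\sqrt7$ & $-\sqrt{30}$ & $-7\sqrt7$ & $-5\sqrt3$ & --\\
 & $z=(7y^1+3y^3)/5$ & $5\sqrt7$ & $-2\sqrt{30}$ & $0$ & $-10\sqrt3$ & --\\
\hline
3 & $y^0$ & $\sqrt3$ & $-\sqrt5$ & $\sqrt7$ & $-3$ & $\sqrt{11}$\\
 & $y^1$ & $-8\sqrt3$ & $6\sqrt5$ & $-3\sqrt7$ & $-3$ & $6\sqrt{11}$\\
 & $y^3$ & $-6\sqrt3$ & $-3\sqrt5$ & $4\sqrt7$ & $12$ & $\sqrt{11}$\\
 & $z=y^1+y^3-7y^0$ & $-21\sqrt3$ & $10\sqrt5$ & $-6\sqrt7$ & $30$ & $0$\\
\hline
4 & $y^1$ & -- & $2\sqrt{15}$ & $-5\sqrt7$ & $3\sqrt{33}$ & $-2\sqrt{77}$\\
 & $y^3$ & -- & $\sqrt{55}$ & $0$ & $-8$ & $-\sqrt{21}$\\
 & $z=2\sqrt{11}\,y^3-\sqrt3\,y^1$ & -- & $16\sqrt5$ & $5\sqrt{21}$ & $-25\sqrt{11}$ & $0$
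\end{tabular}
\end{ruledtabular}
\end{table*}

\end{document}
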